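\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\K}{\mathbf{K}}
\newcommand{\PP}{\mathbf{P}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hess}{Hess}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Completely reducible members of pencils of plane curves in positive characteristic\thanks{2020 {\it Mathematics Subject Classification:} Primary 14N20; Secondary 14H20, 51E14. Key words and phrases: pencil of curves, $k$-net, inflection curve, Milnor number, polar curve.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Consider a pencil of plane curves of degree $d$ over an algebraically closed field of characteristic $p$, without fixed component and not made of cones with a common vertex. Over the complex numbers at most four of its members are unions of lines. We prove the same bound when $p>d$. In particular there is no $5$-net of order $d$ with $1<d<p$. This was known for $p>3^{\varphi(d^2-d)}$, and it is false for $d=p\geq 5$.
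\end{abstract}

\section*{Introduction}

Throughout, the ground field $\K$ is algebraically closed and $p\geq 0$ is its characteristic. A plane curve is \emph{completely reducible} if it is a union of lines, possibly multiple. A \emph{$k$-net of order $d>1$} in $\PP^2(\K)$ consists of $d^2$ points and $k\geq 3$ disjoint classes of $d$ lines, such that lines of different classes meet in one of the points, and each of the points lies on exactly one line of every class. The classes of a net are completely reducible members of a pencil with $d^2$ distinct base points (see \cite[Section 2]{KNP}). Pencils with an arbitrary base locus lead to the multinets of \cite{FY}.

If $\K=\mathbf{C}$ then $k\leq 5$ for nets (see \cite{LY}), and the same bound holds for the completely reducible members of any pencil of degree $d>1$ with irreducible general member (see \cite{PY}). The bound $k\leq 4$ is due to Stipins \cite{St} for nets and to Yuzvinsky \cite{Yu} for pencils. In positive characteristic it fails, because of the affine planes over finite subfields. Korchm\'aros, Nagy and Pace \cite{KNP} observed that no $5$-net of order $d<p$ is known. They proved that there is none if $p>3^{\varphi(d^2-d)}$, where $\varphi$ is Euler's function.

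In this note we show that the condition $p>d$ is sufficient, both for nets and for pencils with an arbitrary base locus. As in \cite{PY}, we remove the completely reducible members from the inflection curve of the pencil. We then show that with five such members the residual curve is too singular for its degree. The main difficulty is that this curve may have multiple components. The proofs in \cite{St,Yu} rest on a proportionality between cofactors of Hessians, deduced in \cite[Section 2]{Yu} from a theorem of Chasles. We have not been able to verify that step and do not use it. Our proof also covers $p=0$.

\section{Main result}

Let $F,G\in\K[x,y,z]$ be coprime forms of degree $d$. We call the pencil $\{\alpha F+\beta G\}$ \emph{conical} if $F,G\in\K[x,y]$ in suitable coordinates. Every member of a conical pencil is completely reducible. The pencil of a net has more than one base point, so it is not conical. We agree that an inequality $p>n$ is satisfied when $p=0$.

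\begin{theorem}[Main result]\label{main}
Let $F,G\in\K[x,y,z]$ be coprime forms of degree $d$ which generate a non-conical pencil. If $p>d$ then at most four members of the pencil are completely reducible.
\end{theorem}

\begin{corollary}\label{nets}
A projective plane over a field of characteristic $p>d$ contains no $k$-net of order $d$ with $k\geq 5$.
\end{corollary}

The proof of Theorem \ref{main} occupies Section \ref{sproof}. Neither the number four nor the bound on $p$ can be improved.

\begin{example}
If $p\neq 3$ then the Hesse pencil, generated by $x^3+y^3+z^3$ and $xyz$, contains four triangles.
\end{example}

\begin{example}
Let $p\geq 5$ be a prime, $F=x^p-xz^{p-1}$ and $G=y^p-yz^{p-1}$. For $\alpha,\beta\in\mathbf{F}_p$ we have $\alpha F+\beta G=\prod_{c\in\mathbf{F}_p}(\alpha x+\beta y-cz)$, which gives a $(p+1)$-net of order $p$. Hence, by Corollary \ref{nets}, the least order of a $5$-net in characteristic $p\geq5$ is exactly $p$.
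\end{example}

\section{Singularities of the inflection curve}\label{sinfl}

For a power series or a rational function $u(x,y)$ put
\[I(u)=u_y^2u_{xx}-2u_xu_yu_{xy}+u_x^2u_{yy}.\]
The curve $I(u)=0$ passes through the flexes of the level curves of $u$. An affine substitution multiplies $I$ by the square of its determinant. If $q=u_x/u_y$ then $I(u)=u_y^3(q_x-qq_y)$. The next lemma is our tool for the multiple components of this curve.

\begin{lemma}\label{key}
Let $R=\K[[\tau]]$ and $u\in R[[X,Y]]$. Let $c\neq 0$ generate the ideal $(u_X(0),u_Y(0))$ of $R$, and let $\varepsilon\in R$ divide $u_X$. Suppose that $I(u)$ has no term of degree less than $m$ in $X,Y$, where $m\geq 1$ and $p>m+2$. Then $\varepsilon c$ divides the terms of degree $m$ of $I(u)$.
\end{lemma}

\begin{proof}
The matrix with columns $\partial_X^a\partial_Y^b(u_X,u_Y)(0)$ has all its $2\times 2$ minors in $\varepsilon R$. Substitutions from $GL_2(R)$ act on it by row and column operations and so preserve this property. It is all we shall use about $\varepsilon$. We may therefore assume that $u=cY+(\text{terms of degree}\geq 2)$. Let $j=m+2$ and
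\[M_{a,b}(u)=\frac{\partial_X^a\partial_Y^bu(0)}{(a+b-1)!}\qquad\text{for }1\leq a+b\leq j.\]
Then
\begin{equation}\label{minors}
M_{a,b+1}(u)M_{a'+1,b'}(u)-M_{a+1,b}(u)M_{a',b'+1}(u)\in\varepsilon R .
\end{equation}

We compare $u$ with a series whose level curves are lines. Let $L$ be the field of fractions of $R$. Put $h(Y)=u(0,Y)$ and $\sigma(Y)=u_X(0,Y)/h'(Y)\in YL[[Y]]$. Let $T\in L[[X,Y]]$ be the solution of $T=Y+X\sigma(T)$, and let $v=h(T)$. From $T_X=\sigma(T)T_Y$ we get $v_X=\sigma(T)v_Y$ and $I(v)=0$. Moreover $X^2$ divides $u-v$.

Suppose that $u-v$ has initial form $\Delta$ of degree $l$. Since $u_X(0)=v_X(0)=0$, we have
\[I(u)=I(u)-I(v)=c^2\Delta_{XX}+(\text{terms of degree}>l-2).\]
If $l<j$ then $\Delta_{XX}\neq 0$, because $X^2$ divides $\Delta$ and $p>l$. This contradicts the hypothesis. Thus $u$ and $v$ agree in degrees less than $j$, and the part of degree $m$ of $I(u)$ is that of $c^2(u-v)_{XX}$. It remains to check that $cM_{a,b}(u)$ and $cM_{a,b}(v)$ lie in $\varepsilon R$ when $a+b=j$ and $a\geq 2$.

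For $u$ this is a case of (\ref{minors}), since $M_{0,1}=c$ and $M_{1,0}=0$. For $v$ we use Lagrange's formula $\partial_X^av=\partial_Y^{a-1}(\sigma(T)^av_Y)$. It follows by induction, in any characteristic, from $\partial_X(\sigma(T)^av_Y)=\partial_Y(\sigma(T)^av_X)$. It shows that, for all $a,b$ with $1\leq a+b\leq j$, the element $M_{a,b}(v)$ is the coefficient of $Y^{a+b-1}$ in $\sigma^ah'$. Now let $a+b=j$, $a\geq2$, and compare the coefficients of $Y^{j-1}$ in
\[h'\cdot\sigma^ah'=\sigma h'\cdot\sigma^{a-1}h'.\]
As $Y$ divides $\sigma$, the result is
\[cM_{a,b}(v)=-\sum_{i=1}^{b}\bigl(M_{0,i+1}(v)M_{a,b-i}(v)-M_{1,i}(v)M_{a-1,b+1-i}(v)\bigr).\]
The derivatives on the right have orders $i+1<j$ and $j-i<j$. So we may replace $v$ by $u$ there, and (\ref{minors}) applies.
\end{proof}

\begin{remark}
Some bound on $m$ is necessary. For $p$ an odd prime and $u=(\tau+Y)^2+X^{p+1}$ we have $c=\tau$ and $I(u)=2X^{2p}$.
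\end{remark}

Let $D\in\K[[x,y]]$ be nonzero. For a branch $\gamma$ of $D=0$ we denote by $m_\gamma$ its exponent in $D$, by $\nu_\gamma$ its multiplicity, and by $\ord_\gamma$ the order along a good parametrization of $\gamma$. Intersection numbers at a point $P$ are written $i_P(\cdot,\cdot)$. Assuming that $p>m_\gamma$ for all $\gamma$, put
\[s_\gamma=\min_{a+b=m_\gamma}\ord_\gamma\,\partial_x^a\partial_y^bD,\qquad \kappa(D)=\sum_\gamma m_\gamma s_\gamma .\]
The derivatives of order less than $m_\gamma$ vanish on $\gamma$. Hence $s_\gamma$ is not altered by a change of coordinates or by multiplying $D$ by a unit. For reduced $D$, the number $\kappa(D)$ is the classical intersection number of $D$ with its generic polar. Clearly
\begin{equation}\label{trivial}
s_\gamma\geq(\ord D-m_\gamma)\nu_\gamma,\qquad \sum_\gamma m_\gamma\nu_\gamma=\ord D .
\end{equation}
More precisely, the sum of $m_\gamma\nu_\gamma$ over the branches with a given tangent is the exponent of that tangent in the initial form of $D$.

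\begin{lemma}\label{global}
Let $D\in\K[x,y,z]$ be a nonzero form of degree $\delta$, with $p>\delta$. Then $\sum_{P\in\PP^2}\kappa_P(D)\leq\delta(\delta-1)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be an irreducible factor of $D$ with exponent $m$, and let $\partial$ be a partial derivative with $\partial\Gamma\neq0$. The form $\partial^mD$ is congruent to $m!\,(\partial\Gamma)^mD/\Gamma^m$ modulo $\Gamma$, so $\Gamma$ does not divide it. In an affine chart it is a combination, with polynomial coefficients, of derivatives of $D$ of order at most $m$. Thus $\ord_\gamma\partial^mD\geq s_\gamma$ for each branch $\gamma$ of $\Gamma$. By B\'ezout's theorem the sum of these $s_\gamma$ is at most $(\delta-m)\deg\Gamma\leq(\delta-1)\deg\Gamma$. Multiply by $m$ and sum over $\Gamma$.
\end{proof}

We obtain a lower bound by reading the Milnor number on a polar curve, in the manner of Teissier \cite{Te} (see \cite{GBP} for this method in positive characteristic).

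\begin{theorem}\label{local}
Let $t\in\K[[x,y]]$ have finite Milnor number $\mu(t)=i_0(t_x,t_y)$. Suppose that $I(t)\neq0$ and that $p>m_\gamma+2$ for every branch $\gamma$ of $I(t)$. Then $\kappa(I(t))\geq 2\mu(t)$.
\end{theorem}

\begin{proof}
After a general linear change of coordinates, $\ord_\gamma t_y\leq\ord_\gamma t_x$ for every branch $\gamma=(x_0(\tau),y_0(\tau))$ of $I(t)$. Lemma \ref{key}, with $u=t(x_0+X,y_0+Y)$ and $\varepsilon=1$, gives $s_\gamma\geq\ord_\gamma t_y$. Therefore
\[\kappa(I(t))\geq i_0(I(t),t_y)=i_0(t_x^2t_{yy},t_y)\geq 2\mu(t).\qedhere\]
\end{proof}

\section{Proof of the main result}\label{sproof}

In this section $p>d$, the pencil is not conical, and we assume that it has five distinct completely reducible members $F_1=F$, $F_2=G$, $F_3,F_4,F_5$. We denote a form and its dehomogenization by the same letter. Put
\[t=F/G,\qquad \Phi=F_1\cdots F_5,\qquad \omega=G\,dF-F\,dG .\]
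The form $\omega$ is a section of $\Omega^1_{\PP^2}(2d)$. In the chart $z=1$ write $\omega=A\,dx+B\,dy$. Then
\begin{equation}\label{E}
E:=G^6I(t)=B^2A_x-AB(A_y+B_x)+A^2B_y .
\end{equation}
Regard $t$ as a function of degree $0$ in $x,y,z$, with $3\times3$ Hessian determinant $\Hess(t)$. Euler's relations give $I(t)=-\Hess(t)$ on $z=1$, and likewise in every other chart. So $E$ is the dehomogenization of $-G^6\Hess(t)$. The latter is polynomial in every chart, hence is a form of degree $6d-6$. Changing the coordinates or the basis of the pencil multiplies it by a nonzero constant. We also see that
\begin{equation}\label{chart}
\text{$I(t)$ computed in the chart $(s,\theta)=(1/x,\,y/x)$ equals $x^6I(t)$.}
\end{equation}

If $y^l$ divides $F$ then it divides $A$ and $A_x$, and hence $E$. The same holds for every linear factor of every $F_i$. Thus, as in \cite{PY},
\[E=\Phi D,\qquad \deg D=d-6 .\]

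We shall use the following fact about coprime binary forms $f,g$ of degree $n\geq1$, where $p>n$. Their Jacobian is a nonzero multiple of the form $W$ of degree $2n-2$ defined by
\[g\,df-f\,dg=W\cdot(x\,dy-y\,dx).\]
The map $f/g$ is tamely ramified. So a linear form with exponent $r\geq1$ in some $\alpha f+\beta g$ has exponent $r-1$ in $W$. In particular $W\neq0$, and its factors have exponents at most $n-1$.

Part (i) of the next lemma is known (see \cite{FY,Yu}).

\begin{lemma}\label{base}
Let $P$ be a base point, placed at the origin. Let $f,g$ be the initial forms of $F,G$ at $P$.
\begin{enumerate}
\item[(i)] All members have the same multiplicity $n=n_P<d$ at $P$, and distinct members have no common tangent there.
\item[(ii)] We have $t=(f/g)(1+w)$, where $w\in\K[[x,y]]$ has order $N$ and $3n\leq N\leq d-n$.
\item[(iii)] We have $\ord_PD=N+n-4\geq4n-4$, and $W^2$ divides the initial form of $D$.
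\end{enumerate}
In particular $D\neq0$ and $d\geq6$.
\end{lemma}

\begin{proof}
Write $F_i=f_iu_i$, where $f_i$ is the product of the linear factors vanishing at $P$ and $u_i(0)=1$. The forms $f_i$ are pairwise coprime. Let $n$ be the least multiplicity of a member at $P$. The linear map sending a member to its part of degree $n$ cannot have rank one, since four of the $f_i$ would then be proportional. This proves (i), where $n<d$ because the pencil is not conical.

For $i\geq3$ we may write $F_i=F-\lambda_iG$. Then $f_i=f-\lambda_ig$ and $f_iu_i=f_iu_2+f(u_1-u_2)$. Hence $f_3f_4f_5$ divides $u_1-u_2$. This polynomial has degree at most $d-n$, and it is nonzero because $F$ and $G$ are coprime. We get (ii) with $w=(u_1-u_2)/u_2$. The initial form $w_N$ of $w$ is divisible by $f_3f_4f_5$.

Let $\xi=x\partial_x+y\partial_y$. Since $\partial_s=-x\xi$, formula (\ref{chart}) gives
\[x^4I(t)=t_\theta^2\,(\xi^2+\xi)t-2t_\theta\,(\xi t)(\xi t_\theta)+(\xi t)^2t_{\theta\theta}.\]
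Put $t_0(\theta)=f/g$, so that $t_0'=x^2W/g^2$, and expand in $\K(\theta)[[x]]$. The last two terms are $O(x^{2N})$, and the first is $N(N+1)(t_0')^2t_0w_N+O(x^{N+1})$. As $p>d\geq N+1$, the initial form of $E$ is $N(N+1)W^2fgw_N$. Dividing by $f_1\cdots f_5$ we obtain (iii).
\end{proof}

\begin{lemma}\label{isolated}
The form $\omega$ has finitely many zeros. In particular every member of the pencil is reduced.
\end{lemma}

\begin{proof}
Suppose that $\omega$ vanishes along an irreducible curve $\Gamma$ of degree $\delta$.

\medskip
\noindent{\em Claim 1:} $\Gamma$ is a multiple component of a member of the pencil.

\medskip
\noindent{\em Proof of Claim 1.} Suppose that $\Gamma$ lies in no member. Then $t$ is nonconstant on $\Gamma$ and has a zero on some branch $\gamma$ of $\Gamma$, while $t_x$ and $t_y$ vanish identically on $\gamma$. Place the centre of $\gamma$ at the origin, with tangent $y=0$.

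If the centre is not a base point, then $t$ is a unit times a binary form of degree $r$, where $1\leq r\leq d$. So $(xt_x+yt_y)/t$ takes the value $r\neq0$ at the centre, which is impossible. If the centre is a base point, then $t=t_0(\theta)(1+w)$, and $t_0$ vanishes at $\theta=0$ to some order $r$ with $1\leq r\leq n$. Now the restriction of $yt_y/t$ to $\gamma$ takes the value $r\neq0$ at the centre, which is again impossible.

Thus $\Gamma$ lies in a member $F_0$. Since $\omega$ vanishes along $\Gamma$, so does $dF_0$, and the claim follows.

\medskip
After renumbering the $F_i$ we may write $F_0=F-\lambda G$. Let $l\geq2$ be the exponent of $\Gamma$ in $F_0$. Every base point $P\in\Gamma$ has $n_P\geq l$.

\medskip
\noindent{\em Claim 2:} $\Gamma$ is not a line.

\medskip
\noindent{\em Proof of Claim 2.} Let $\Gamma=\{y=0\}$, in a chart where neither $G$ nor $F_0/y^l$ vanishes at the point at infinity of $\Gamma$. The coefficient $\phi(x)$ of $y^l$ in $t-\lambda$ is the quotient of a polynomial of degree $d-l$ by $G(x,0)$, which has degree $d$. Its poles are base points. At a base point of $\Gamma$, moved to $x=0$, Lemma \ref{base} (ii) gives
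\[\phi=cx^{-l}+O(x^{2l})\qquad\text{for some }c\in\K .\]
So each base point on $\Gamma$ is either a zero of $\phi$ or a pole of order $l$. If $\phi$ has $q$ poles, it has $l(q-1)$ finite zeros, counted with multiplicity. If $q=1$ then $\Gamma$ contains a single base point $P$, and $n_P=i_P(G,\Gamma)=d$, contrary to Lemma \ref{base} (i). Hence $q\geq2$.

Let $\psi=\phi'/(l\phi)$ and $U=\psi^2-\psi'$. At a finite zero of $\phi$ of order $i$ we have $i+l\leq d$, so $U$ has a double pole there, with leading coefficient $i(i+l)/l^2\neq0$. At a pole of $\phi$ we have $\psi=-1/x+O(x^{3l-1})$, so $U$ vanishes to order at least $3l-2\geq2l$. Also $U(\infty)=0$. The nonzero function $U$ therefore has at most $2l(q-1)$ poles and at least $2lq$ zeros, a contradiction.

\medskip
It remains to exclude $\delta\geq2$. Intersect $D$ with a member having no component in common with it. By Lemma \ref{base} (iii) we get $\sum n_P(4n_P-4)\leq d(d-6)$, whence $\sum_{n_P\geq2}n_P^2<d^2/2$. Let $\nu_P$ be the multiplicity of $\Gamma$ at a base point $P$. Intersecting $\Gamma$ with $G$ gives $\sum n_P\nu_P=d\delta$. By the Cauchy--Schwarz inequality,
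\begin{equation}\label{CS}
\sum\nu_P^2>2\delta^2 .
\end{equation}

We now count the flexes of $\Gamma$. On its normalization, of genus $g_\Gamma$, the Wronskian of the three homogeneous coordinates is a section of a line bundle of degree $3\delta+3(2g_\Gamma-2)$. Locally it is $x'y''-x''y'$. It is nonzero, because the order of contact $j$ of the tangent at a smooth point satisfies $2\leq j\leq\delta$, so that $j(j-1)\neq0$ in $\K$.

Take a branch $\gamma$ of $\Gamma$ at a base point, with multiplicity $\nu$ and tangent $y=0$. On $\gamma$ we have $t_0(\theta)-\lambda=-t_0w$. The left side has order at most $n\ord_\gamma\theta$ and the right side has order at least $3n\nu$. So $\ord_\gamma y\geq4\nu$, and the Wronskian has order at least $5\nu-3\geq2\nu$. Using the genus formula we obtain
\[2\sum\nu_P\leq3\delta+3(2g_\Gamma-2)\leq3\delta(\delta-2)-3\sum\nu_P(\nu_P-1).\]
This gives $2\sum\nu_P^2<3\delta^2$, which contradicts (\ref{CS}).
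\end{proof}

By Lemma \ref{isolated} the numbers $\mu_P=i_P(A,B)$, each computed in a chart containing $P$, are finite. Their sum is a Chern number:
\begin{equation}\label{c2}
\sum_P\mu_P=c_2\bigl(\Omega^1_{\PP^2}(2d)\bigr)=4d^2-6d+3 .
\end{equation}

\begin{lemma}\label{estimate}
Let $P\in\PP^2$ and $r_i=\ord_PF_i$. Then
\[\kappa_P(D)\geq2\mu_P-2\,i_P(F,G)-\sum_{i=1}^5r_i(r_i-1).\]
\end{lemma}

\begin{proof}
Place $P$ at the origin. Every branch $\gamma$ of $D$ has $m_\gamma\leq d-6$, so $p>m_\gamma+2$. If $\Phi(P)\neq0$, then $D$ is a unit times $I(t)$ and the assertion is Theorem \ref{local}.

Next let $P$ lie on exactly one of the $F_i$, say on $F$, with multiplicity $r$. The initial form $h$ of $t$ has no multiple factor. Hence $\mu_P=(r-1)^2$, and we must show that $\kappa_P(D)\geq(r-1)(r-2)$. We may assume $r\geq3$. Euler's relations give
\[I(h)=\frac{r}{r-1}\,h\,(h_{xx}h_{yy}-h_{xy}^2).\]
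So the initial form of $D$ is, up to a constant, the Jacobian of the coprime forms $h_x,h_y$. It has degree $2r-4$, and its factors have exponents at most $r-2$. By (\ref{trivial}), $\kappa_P(D)\geq(r-2)(2r-4)\geq(r-1)(r-2)$.

Finally let $P$ be a base point, with the notation of Lemma \ref{base}. We must show that
\begin{equation}\label{goal}
\kappa_P(D)\geq2\mu_P-7n^2+5n .
\end{equation}
The initial forms of $A$ and $B$ are $-yW$ and $xW$. If $n=1$ then $\mu_P=1$ and (\ref{goal}) is trivial. Let $n\geq2$ and put $e=\ord_PD=N+n-4$. Choose general linear coordinates, so that $x$ does not divide the initial form of $E$ and $\ord_\gamma B\leq\ord_\gamma A$ for every branch $\gamma$ of $D$. Put
\[\rho_\gamma=\ord_\gamma B-(2n-1)\nu_\gamma .\]
Call $\gamma$ \emph{critical} if its tangent divides $W$. Then $\rho_\gamma>0$ if $\gamma$ is critical, and $\rho_\gamma=0$ otherwise. The forms $f_i$ have no multiple factor, so they are coprime to $W$.

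\medskip
\noindent{\em Claim 1:} $s_\gamma\geq(e-m_\gamma)\nu_\gamma+\rho_\gamma$ for every branch $\gamma$ of $D$.

\medskip
\noindent{\em Proof of Claim 1.} By (\ref{trivial}) we may assume that $\gamma=(x_0(\tau),y_0(\tau))$ is critical. We have $\ord x_0=\nu_\gamma$ and $\theta_0=y_0/x_0\in R=\K[[\tau]]$. Let $u(X,Y)=t(x,y)$, where
\[x=\frac{x_0}{1+X},\qquad y=\frac{x_0(\theta_0+Y)}{1+X};\]
equivalently $s=(1+X)/x_0$ and $\theta=\theta_0+Y$. Each $F_i(x,y)$ is $x_0^n$ times a unit of $R[[X,Y]]$. Hence $u\in R[[X,Y]]$, and (\ref{chart}) gives
\[I(u)=x_0^{-2}x^6\,\Phi D/G^6=x_0^{4-n}\cdot(\text{unit})\cdot D(x,y).\]
The linear part of $(x-x_0,y-y_0)$ is $x_0(-X,Y-\theta_0X)$. So $I(u)$ begins in degree $m_\gamma$, and the least order of its coefficients in that degree is $s_\gamma+(m_\gamma+4-n)\nu_\gamma$. For the same reason, the ideal $(u_X(0),u_Y(0))$ is generated by the value of $xB/G^2$ on $\gamma$, which has order $\rho_\gamma$. By Lemma \ref{base} (ii) we have $u\equiv t_0(\theta_0+Y)$ modulo $x_0^N$, so $\varepsilon=x_0^N$ divides $u_X$. Lemma \ref{key} now gives
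\[s_\gamma+(m_\gamma+4-n)\nu_\gamma\geq N\nu_\gamma+\rho_\gamma,\]
which is the claim.

\medskip
\noindent{\em Claim 2:} $\sum m_\gamma\nu_\gamma(e-m_\gamma)\geq(2n-2)(e+2)$.

\medskip
\noindent{\em Proof of Claim 2.} Let $e_\gamma\geq m_\gamma$ be the exponent of the tangent of $\gamma$ in the initial form of $D$. The factors of $W^2$ other than this tangent have total degree at least $2n-2$. Hence $e-e_\gamma\geq2n-2$.

If $m_\gamma=e_\gamma$, then $\partial_y^{m_\gamma}D$ has order $e-m_\gamma$ and is not tangent to $\gamma$. In that case $s_\gamma=(e-m_\gamma)\nu_\gamma$, and Claim 1 forces $\rho_\gamma=0$. So every critical branch satisfies $e-m_\gamma\geq2n-1$. The sum of $m_\gamma\nu_\gamma$ is $e$ over all branches, and at least $\deg W^2=4n-4$ over the critical ones. The claim follows.

\medskip
\noindent{\em Claim 3:} $\sum m_\gamma\rho_\gamma\geq2\mu_P-(2n-2)N-2(2n-1)^2$.

\medskip
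\noindent{\em Proof of Claim 3.} We work on the polar curve $B=0$, where $E=A^2B_y$ by (\ref{E}). It has one smooth branch tangent to $x=0$. Along this branch $E$ has order $N+6n-4$ and $A$ has order $2n-1$, so $B_y$ has order $N+2n-2$. The remaining factor of $B$ has order $2n-2$, and $\ord B_y\geq2n-2$. Therefore
\[i_P(E,B)=2\mu_P+i_P(B_y,B)\geq2\mu_P+N+(2n-1)(2n-2).\]
The curves $\Phi$ and $B$ have no common tangent, so $i_P(\Phi,B)=5n(2n-1)$. The claim now follows from
\[\sum m_\gamma\rho_\gamma=i_P(E,B)-i_P(\Phi,B)-(2n-1)e .\]

\medskip
The three claims together give
\[\kappa_P(D)\geq2\mu_P+(2n-2)(n-2)-2(2n-1)^2=2\mu_P-7n^2+5n+(n-1)(n-2).\]
This proves (\ref{goal}) and the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that there are five completely reducible members, as above. By Lemma \ref{isolated} each $F_i$ consists of $d$ distinct lines. Counting ordered pairs of these lines gives $\sum_Pr_i(r_i-1)=d(d-1)$. Sum the inequality of Lemma \ref{estimate} over all points $P$, and use (\ref{c2}), B\'ezout's theorem and Lemma \ref{global}. We obtain
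\[(d-6)(d-7)\geq\sum_P\kappa_P(D)\geq2(4d^2-6d+3)-2d^2-5d(d-1)=(d-6)(d-1).\]
Since $d\geq6$, this forces $d=6$. Then $D$ is a nonzero constant, and Lemma \ref{base} (iii) gives $n_P=1$ at every base point. So the $F_i$ form a $5$-net of order $6$. Any four of its classes define a pair of orthogonal Latin squares of order $6$. By Tarry's theorem (see \cite{Ta}, or \cite{Sn} for a short proof) no such pair exists.
\end{proof}

\noindent{\bf Question}\\
Suppose that $p>d$. Is the Hesse pencil the only non-conical pencil of degree $d$ with four completely reducible members?

\medskip
\noindent For $\K=\mathbf{C}$ this problem was posed in \cite{Yu}. With four members the residual curve has degree $2d-6$, and the count above does not bound $d$.

\begin{thebibliography}{99}
\bibitem{FY} M. Falk, S. Yuzvinsky, Multinets, resonance varieties, and pencils of plane curves. \emph{Compos. Math.} 143 (2007), 1069--1088.
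\bibitem{GBP} E. R. Garc\'{\i}a Barroso, A. P\l oski, The Milnor number of plane irreducible singularities in positive characteristic. \emph{Bull. Lond. Math. Soc.} 48 (2016), 94--98.
\bibitem{KNP} G. Korchm\'aros, G. P. Nagy, N. Pace, $k$-nets embedded in a projective plane over a field. \emph{Combinatorica} 35 (2015), 63--74.
\bibitem{LY} A. Libgober, S. Yuzvinsky, Cohomology of the Orlik--Solomon algebras and local systems. \emph{Compos. Math.} 121 (2000), 337--361.
\bibitem{PY} J. V. Pereira, S. Yuzvinsky, Completely reducible hypersurfaces in a pencil. \emph{Adv. Math.} 219 (2008), 672--688.
\bibitem{Sn} D. R. Stinson, A short proof of the nonexistence of a pair of orthogonal Latin squares of order six. \emph{J. Combin. Theory Ser. A} 36 (1984), 373--376.
\bibitem{St} J. Stipins, \emph{On finite $k$-nets in the complex projective plane}. Ph.D. thesis, University of Michigan, 2007.
\bibitem{Ta} G. Tarry, Le probl\`eme des 36 officiers. \emph{C. R. Assoc. Fran\c{c}. Av. Sci.} 29 (1900), 170--203.
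\bibitem{Te} B. Teissier, Cycles \'evanescents, sections planes et conditions de Whitney. \emph{Ast\'erisque} 7--8 (1973), 285--362.
\bibitem{Yu} S. Yuzvinsky, A new bound on the number of special fibers in a pencil of curves. \emph{Proc. Amer. Math. Soc.} 137 (2009), 1641--1648; arXiv:0801.1521.
\end{thebibliography}

\end{document}
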